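\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ld}{\underline d}
\newcommand{\hdim}{\dim_H}
\newcommand{\lhdim}{\underline{\dim}_H}
\newcommand{\udim}{\overline{\dim}_B}
\DeclareMathOperator{\Lip}{Lip}
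\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Prep}{PrePer}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ID}{ID}

\title[Too few time-delay measurements]{Prediction from too few time-delay measurements: the size of the exceptional set and the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bara\'nski, Gutman and \'Spiewak proved that a prevalent Lipschitz observable of a Lipschitz system cannot be predicted from $k$ time-delayed measurements if $k$ is below the Hausdorff dimension $D$ of an ergodic measure. We show that such an observable cannot even be repaired: prediction and reconstruction fail simultaneously for all its corrections from any given class of functions whose metric entropy exponent is smaller than $D$. For $C^r$ observables the exponent becomes $\min\{D/r,(D-k)/(r-1)\}$, and this value is optimal for every finite $r$. In particular, the exceptional observables have infinite codimension. We also determine the threshold for prediction for Borel maps and non-invariant measures: it is the dimension of the measure with respect to the geometric mean of the distances along an orbit segment. Finally, we show that the Hausdorff dimension cannot be replaced by the information dimension, even for natural measures of smooth diffeomorphisms.
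\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delayed measurements}

Suppose that a system evolves under a map $T\colon X\to X$ and that at each step a single number $h(x)$ is recorded instead of the state $x$. The method of delays substitutes for the state the value of the \emph{$k$-delay coordinate map}
\[
\phi_h(x)=\phi_{h,k}(x)=(h(x),h(Tx),\ldots,h(T^{k-1}x)).
\]
By the theorems of Takens \cite{T81} and of Sauer, Yorke and Casdagli \cite{SYC91}, typically no information is lost once $k$ exceeds twice the dimension of $X$. Schroer, Sauer, Ott and Yorke \cite{SSOY98} proposed that half as many measurements suffice for prediction if a set of measure zero is ignored, and that fewer do not. Our subject is the second of these statements.

Throughout, $X\subset\R^N$ is compact, $T\colon X\to X$ is a Borel map, $\mu$ is a Borel probability measure on $X$ and $k\in\N$. We write $\Prep_k(T)$ for the set of $x$ such that $x,Tx,\ldots,T^kx$ are not pairwise distinct. Dimensions and prevalence are recalled in Section~\ref{sec:prelim}.

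\begin{defn}
An \emph{observable} is a bounded Borel function $h\colon X\to\R$, and a \emph{predictor} is a Borel function $S\colon\R^k\to\R$. Put
\[
e_{h,S}(x)=|h(T^kx)-S(\phi_h(x))|,\qquad \omega_Y(h,\delta)=\sup_S\mu(\{x\in Y: e_{h,S}(x)\le\delta\})
\]
for Borel $Y\subset X$ and $\delta>0$. We call $h$ \emph{almost surely $k$-predictable} if $e_{h,S}=0$ almost everywhere for some predictor $S$.
\end{defn}

Requiring $S$ to be Borel is no restriction (see the end of the proof of Lemma~\ref{lem:cover}). If $\omega_Y(h,\delta)\to0$ as $\delta\to0$, then every predictor is wrong at almost every point of $Y$.

Let $\sigma_{h,\eps}(y)$ be the root mean square deviation of $\phi_h\circ T$ from its mean, with respect to the normalized restriction of $\mu$ to $\phi_h^{-1}(B(y,\eps))$. Assertion (i) of the prediction error conjecture of \cite{SSOY98} concerns a natural measure $\mu$ of a smooth diffeomorphism and $k$ smaller than the information dimension $\ID(\mu)$. It says that for a generic $h$ there are $C,\delta>0$ with
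\begin{equation}\label{eq:ssoy}
\liminf_{\eps\to0}\mu(\{x:\sigma_{h,\eps}(\phi_h(x))>\delta\})\ge C.
\end{equation}
The following results are due to Bara\'nski, Gutman and \'Spiewak. Part (a) is from \cite{BGSPredict}, which builds on \cite{BGS20}. Parts (b) and (c) are the main results of \cite{BGSLimits} (Theorems 1.7 and 1.14 there).

\begin{thm}\label{thm:BGS}
Let $T$ be Lipschitz. For a prevalent Lipschitz observable $h$ the following hold.
\begin{enumerate}[(a)]
\item If $k>\hdim\mu$, then $h$ is almost surely $k$-predictable.
\item If $k<\hdim T^k(\mu|_{X\setminus\Prep_k(T)})$, then $h$ is not almost surely $k$-predictable, and \eqref{eq:ssoy} holds for some $C,\delta>0$.
\item If $k<\hdim T^{k-1}\mu$, then $\phi_h$ is not injective on any Borel set of full measure.
\end{enumerate}
\end{thm}

Later work treats the regularity of the inverse of $\phi_h$ \cite{S25}, the false nearest neighbours algorithm \cite{S26}, and almost sure injectivity of orthogonal projections \cite{Tas25}. We know of no published strengthening of (b) or (c).

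\subsection{New results}

Prevalence says that a randomly chosen observable is unpredictable. It does not exclude that predictability could be restored by tuning one parameter, or by adding a suitable smooth function. Our main result determines how rich a family of corrections must be for this to be possible.

Let $V$ be one of the spaces $C^r(X)$, $1\le r\le\infty$, or the space $\Lip(X)$, in which case we put $r=1$. For a non-empty class $\K$ of observables, let $\cN(\K,\eps)$ be the least number of balls of radius $\eps$ in the supremum norm that cover $\K$. The \emph{entropy exponent} of $\K$ is
\[
\ent\K=\limsup_{\eps\to0}\frac{\log(1+\log\cN(\K,\eps))}{\log(1/\eps)}.
\]
For $s>k$ set
\[
\theta_1(s)=s,\qquad \theta_r(s)=\min\Big\{\frac sr,\frac{s-k}{r-1}\Big\}\quad\text{for }1<r<\infty.
\]
If $r<\infty$, we call $\K$ \emph{$s$-admissible} when $\ent\K<\theta_r(s)$. If $r=\infty$, we require instead that $\log\cN(\K,\eps)=O(\log^q(1/\eps))$ for some $q$. With $\ld$ denoting the lower local dimension, let
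\[
X_p(s)=\{x\in X:\ld(T^i\mu,T^ix)\ge s\text{ for }i=0,\ldots,p\}.
\]

\begin{thm}[\textbf{Unpredictability under corrections}]\label{thm:main}
Let $s>k$ and let $\K$ be an $s$-admissible class. For a prevalent $h\in V$ the following hold.
\begin{enumerate}[(a)]
\item For $Y=X_k(s)\setminus\Prep_k(T)$ we have $\lim_{\delta\to0}\sup_{f\in\K}\omega_Y(h+f,\delta)=0$.
\item There is no $f\in\K$ for which $\phi_{h+f}$ is injective on a Borel subset of $X_{k-1}(s)$ of positive measure.
\end{enumerate}
\end{thm}

No regularity of $T$ or of the corrections $f$ is assumed, and $f$ may be chosen with full knowledge of $h$. Under the hypotheses of Theorem~\ref{thm:BGS} we obtain the following statement, in which the case $\K=\{0\}$ gives back (b) and (c).

\begin{cor}\label{cor:main}
Let $T$ be Lipschitz, let $D=\hdim T^k(\mu|_{X\setminus\Prep_k(T)})>k$ and let $\K$ be $D$-admissible. Then for a prevalent $h\in V$ there are $C,\delta>0$ such that every observable $h+f$, $f\in\K$, is not almost surely $k$-predictable and satisfies \eqref{eq:ssoy} with these constants. If $\mu$ is invariant and ergodic with $\hdim\mu>k$, then $D=\hdim\mu$ and any $C<1$ can be used.

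Likewise, if $D'=\hdim T^{k-1}\mu>k$ and $\K$ is $D'$-admissible, then for a prevalent $h\in V$ none of the maps $\phi_{h+f}$, $f\in\K$, is injective on a Borel set of full measure.
\end{cor}

\begin{rem}\label{rem:classes}
The failure of predictability extends to countable unions of admissible classes. So in the setting of Corollary~\ref{cor:main}, the estimates of Subsection~\ref{subsec:entropy} show that for a prevalent $h\in V$ no observable $h+f$ is almost surely $k$-predictable, where $f$ runs over any of the following.
\begin{enumerate}[(i)]
\item A given H\"older family with finitely many parameters, or all real-analytic functions. This holds for all $r\le\infty$, and it is the sense in which the exceptional set has infinite codimension.
\item The whole space $C^\infty(X)$, if $r<\infty$.
\item All $C^{1+\beta}$ functions with $\beta>0$, if $r=1$ and $\udim X=D$. An example is the Smale--Williams solenoid with its natural measure and $k=1$.
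\end{enumerate}
By \cite[Theorem 1.19]{BGSLimits}, the constant $\delta$ in \eqref{eq:ssoy} need not be locally uniform in $h$. Corollary~\ref{cor:main} shows that it is uniform on $h+\K$.
\end{rem}

Both terms in the definition of $\theta_r(s)$ are needed, and neither can be improved.

\begin{thm}[\textbf{Optimality of the exponent}]\label{thm:sharp}
Let $s>k$ and $1\le r<\infty$. There is a Lipschitz system with an invariant ergodic measure of local dimension $s$ at every point, with the following property. For each $\theta>\theta_r(s)$ there is $\K\subset\Lip(X)$ with $\ent\K\le\theta$ such that for every $h$ in the unit ball of $V$, some $h+f$ with $f\in\K$ is almost surely $k$-predictable. If $r\le s/k$, this holds also for $\theta=\theta_r(s)$.
\end{thm}

Our second aim is to close the gap between parts (a) and (b) of Theorem~\ref{thm:BGS}, which can be arbitrarily wide for non-invariant measures. Set
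\[
\rho_k(x,y)=\prod_{i=0}^{k-1}\|T^ix-T^iy\|^{1/k},\qquad
\ld_k(\mu,x)=\liminf_{t\to0}\frac{\log\mu(\{y:\rho_k(x,y)\le t\})}{\log t},
\]
and let $D_k(\mu)$ be the essential supremum of $\ld_k(\mu,\cdot)$. Let $X_k^*$ be the set of $x\notin\Prep_k(T)$ such that $T^kx$ is not an atom of $T^k\mu$.

\begin{thm}[\textbf{Exact threshold}]\label{thm:threshold}
For a prevalent $h\in V$ the following hold.
\begin{enumerate}[(a)]
\item There is a predictor $S$ such that $e_{h,S}(x)=0$ for almost every $x$ with $\ld_k(\mu,x)<k$.
\item For $Y=\{x\in X_k^*:\ld_k(\mu,x)>k\}$ we have $\lim_{\delta\to0}\omega_Y(h,\delta)=0$.
\end{enumerate}
Hence $h$ is almost surely $k$-predictable if $k>D_k(\mu)$. If $k<D_k(\mu)$ and $\mu(X_k^*)=1$, then it is not, and \eqref{eq:ssoy} holds for some $C,\delta>0$.
\end{thm}

For Lipschitz $T$ one has $\ld(T^{k-1}\mu,T^{k-1}x)\le\ld_k(\mu,x)\le\ld(\mu,x)$, so this theorem contains parts (a) and (b) of Theorem~\ref{thm:BGS}. It also gives the best possible condition in terms of the dimensions of the measures $T^i\mu$.

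\begin{cor}\label{cor:harmonic}
Let $\mu(X_k^*)=1$ and $s_i=\lhdim T^i\mu$. If
\[
\frac1{s_0}+\cdots+\frac1{s_{k-1}}<1,
\]
then for a prevalent $h\in V$ every predictor is wrong almost everywhere. For any $s_0\ge\cdots\ge s_{k-1}>0$ with $\sum_i1/s_i>1$ there is a Lipschitz system with these dimensions and $\mu(X_k^*)=1$, for which a prevalent $h\in V$ is almost surely $k$-predictable.
\end{cor}

For instance, two measurements are too few if $s_0=4$ and $s_1=3/2$, although the hypothesis of Theorem~\ref{thm:BGS}(b) may fail. For invariant $\mu$ the condition reads $k<\lhdim\mu$, and it applies to discontinuous maps as well.

Finally, it is asked in \cite[Remark 7.2]{BGSLimits} whether \eqref{eq:ssoy} holds for natural measures under the original assumption $k<\ID(\mu)$. It does not.

\begin{thm}[\textbf{Counterexample}]\label{thm:ID}
For every $d\ge2$ there is a $C^\infty$ diffeomorphism of the $d$-dimensional torus with a natural measure $\mu$ such that $\ID(\mu)=d$ and $\hdim\mu=0$. Consequently, for every $k\ge1$ and a prevalent $h\in V$, the bound \eqref{eq:ssoy} fails for all $C,\delta>0$.
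\end{thm}

\begin{rem}
We do not treat the critical points, where $\ld_k(\mu,x)=k$, and we claim no optimality for $r=\infty$. For $r>s/k$ the corrections in Theorem~\ref{thm:sharp} are only Lipschitz. We do not decide whether $\theta_r(s)$ can be raised to $s/r$ for classes bounded in $C^r$.
\end{rem}

\subsection{Note on the proofs}

The arguments of \cite{BGSLimits} rest on slicing theorems. We use a different observation. If $h\circ T^k$ is a function of $\phi_h$, then no cancellation occurs when the complex measure $e^{\ii\tau h\circ T^k}\mu$ is pushed forward by $\phi_h$. We show that for a random $h$ the cancellation is almost complete when $\tau$ is large. For Theorem~\ref{thm:main} we estimate dyadic frequency blocks in $L^1$, where they concentrate strongly enough to allow a union bound over a net in $\K$.

Several ingredients are classical. The second moment computation goes back to Kaufman \cite{Kau68} and to the theory of occupation densities \cite{GH80}. Product kernels like $\rho_k^{-k}$ occur for Gaussian fields with differently scaled coordinates \cite{Xiao95}. Dyadic frequency decompositions were used for exceptional parameters by Peres and Schlag \cite{PS00}, and random series as witnesses of prevalence appear in \cite{BDE16}. Combining concentration with nets, so as to control a whole family at once, is the method of Shmerkin and Suomala \cite{SS18}. Lemma~\ref{lem:cover} adapts the covering and rank arguments of \cite{BGS20,BGSPredict}. Theorem~\ref{thm:ID} uses the Anosov--Katok method \cite{AK70}, which Sadovskaya \cite{Sad09} applied to dimensions of invariant measures. Measures with $\hdim\mu<\ID(\mu)$ go back to \cite{FLR02}.

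\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects definitions and standard facts, and Section~\ref{sec:tools} develops the tools. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold}, and Theorem~\ref{thm:ID} in Section~\ref{sec:ID}. Section~\ref{sec:examples} contains the proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:harmonic}.

\section{Preliminaries}\label{sec:prelim}

In the proofs, $c$ and $C$ denote positive constants that may change from line to line. We abbreviate $\Delta_i=\Delta_i(x,y)=\|T^ix-T^iy\|$.

\subsection{Measures and dimensions}

The push-forward of $\mu$ by $\phi$ is written $\phi\mu$. The lower local dimension is $\ld(\mu,x)=\liminf_{t\to0}\log\mu(B(x,t))/\log t$. Its essential infimum is $\lhdim\mu$. Its essential supremum is $\hdim\mu$, which is also the least Hausdorff dimension of a Borel set of full measure. The information dimension is
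\[
\ID(\mu)=\lim_{t\to0}\int\frac{\log\mu(B(x,t))}{\log t}\,d\mu(x),
\]
if the limit exists. The corresponding upper limit never exceeds the upper box dimension $\udim X$. An invariant measure on an attractor of a diffeomorphism is \emph{natural} if it is the limit of the empirical measures of Lebesgue-almost every point of the basin.

By the differentiation theorem \cite[Chapter 2]{Mat95}, $\nu\ll\mu$ implies $\ld(\nu,x)=\ld(\mu,x)$ for $\nu$-almost every $x$. If $T$ is Lipschitz, then $\ld(T^i\mu,T^ix)$ is non-increasing in $i$.

A Borel set $F\subset X$ is \emph{$p$-separated} if $F,T(F),\ldots,T^p(F)$ lie at pairwise positive distances. Using a countable base of balls, one splits $X\setminus\Prep_p(T)$ into countably many $p$-separated sets.

\subsection{Prevalence}

The space $C^r(X)$ consists of the restrictions to $X$ of compactly supported $C^r$ functions on $\R^N$ (H\"older classes for non-integer $r$), with the usual quotient topology. A set $\G\subset V$ is \emph{prevalent} \cite{HSY92} if it contains a Borel set $\G'$ for which there is a Borel measure, positive and finite on some compact set, such that for each $h\in V$ we have $h+g\in\G'$ for almost every $g$. Prevalent sets are dense, and countable intersections of prevalent sets are prevalent. Since $V$ embeds continuously in $C(X)$, Borel subsets of $C(X)$ meet $V$ in Borel sets.

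\subsection{Metric entropy}\label{subsec:entropy}

The following bounds are standard \cite{KT59}. A family $[0,1]^q\ni t\mapsto f_t$ that is H\"older in the supremum norm has $\log\cN=O(\log(1/\eps))$. A bounded set $\K\subset C^{r'}(X)$ satisfies
\begin{equation}\label{eq:KT}
\ent\K\le\frac{\udim X}{r'},
\end{equation}
and the same holds for $\Lip(X)$ with $r'=1$. To see this, split $X$ into pieces of diameter $\eps^{1/r'}$ and use on each piece a Taylor polynomial with coefficients rounded to multiples of $\eps$. Taylor polynomials of degree $O(\log(1/\eps))$ give $\log\cN=O(\log^{N+1}(1/\eps))$ for the functions that are holomorphic and bounded by $n$ in the complex $1/n$-neighbourhood of $X$. The union of these classes over $n$ contains all functions real-analytic near $X$.

\subsection{Concentration}

We use McDiarmid's inequality \cite{McD89}. Let $W$ be a function of finitely many independent random vectors, and suppose that changing the vector with index $z$ changes $W$ by at most $c_z$. Then
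\begin{equation}\label{eq:McD}
\mathbb P(W\ge\E W+t)\le\exp\Big(-2t^2\Big/\sum_zc_z^2\Big)\qquad\text{for }t>0.
\end{equation}

\section{Technical tools}\label{sec:tools}

\subsection{Twisted measures}

Fix a Borel set $F\subset X$ and let $\nu=\mu|_F$. Let $\T^k=(\R/2\pi\Z)^k$, with normalized Haar measure. For an observable $h$ and $\tau\in\Z$, let $m_{h,\tau}$ be the push-forward of $e^{\ii\tau h\circ T^k}\nu$ to $\T^k$ under $\phi_h$ modulo $2\pi$. Its total variation is denoted by $\|m_{h,\tau}\|$. Its Fourier coefficients are
\[
\widehat m_{h,\tau}(\xi)=\int\exp\Big(\ii\sum_{l=0}^k\xi_lh(T^lx)\Big)d\nu(x),\qquad \xi=(\xi_0,\ldots,\xi_{k-1})\in\Z^k,\quad \xi_k:=\tau.
\]

\begin{lem}\label{lem:twist}
For every $M\in\N$,
\[
\omega_F(h,1/M)\le2(1+\|h\|_\infty)^k\,\frac1M\sum_{|\tau|<M}\|m_{h,\tau}\|.
\]
\end{lem}

\begin{proof}
Suppose first that $S$ is $2\pi\Z^k$-periodic. The Fej\'er kernel $\sum_{|\tau|<M}(1-|\tau|/M)e^{\ii\tau t}$ is non-negative, and it is at least $M/2$ for $|t|\le1/M$. Evaluating it at $t=h(T^kx)-S(\phi_h(x))$ and integrating, we get
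\[
\nu(\{e_{h,S}\le1/M\})\le\frac2M\sum_{|\tau|<M}\Big|\int e^{-\ii\tau S}\,dm_{h,\tau}\Big|\le\frac2M\sum_{|\tau|<M}\|m_{h,\tau}\|.
\]
The set $\phi_h(X)$ is covered by at most $(1+\|h\|_\infty)^k$ half-open cubes of side $2\pi$. On each of them an arbitrary predictor agrees with a periodic one.
\end{proof}

\begin{lem}\label{lem:sigma}
For every observable $h$, Borel set $Y\subset X$ and $\delta>0$,
\[
\liminf_{\eps\to0}\mu(\{\sigma_{h,\eps}\circ\phi_h>\delta\})\ge\mu(Y)-\omega_Y(h,\sqrt\delta)-\delta.
\]
If $h$ is almost surely $k$-predictable, then $\sigma_{h,\eps}\circ\phi_h\to0$ almost everywhere.
\end{lem}

\begin{proof}
Let $S(y)$ and $v(y)$ be the conditional mean and variance of $h\circ T^k$ given $\phi_h=y$. The other coordinates of $\phi_h\circ T$ are coordinates of $\phi_h$. Hence the differentiation theorem gives $\sigma_{h,\eps}(y)^2\to v(y)$ for $\phi_h\mu$-almost every $y$. This proves the last claim, and shows that the lower limit is at least $\mu(\{v\circ\phi_h>\delta^2\})$. By Chebyshev's inequality, $\mu(\{v\circ\phi_h\le\delta^2,\ e_{h,S}>\sqrt\delta\})\le\delta$. Therefore $\mu(Y\cap\{v\circ\phi_h\le\delta^2\})\le\omega_Y(h,\sqrt\delta)+\delta$.
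\end{proof}

\subsection{A Gaussian probe}

Fix a smooth $\chi\colon\R^N\to[0,1]$ that equals $1$ on $[-1,1]^N$ and vanishes outside $(-2,2)^N$. Put $b(w)=\chi(w)(1,w)\in\R^{N+1}$. Let $\gamma_{n,z}$, for $n\in\N$ and $z\in\Z^N$, be independent standard Gaussian vectors in $\R^{N+1}$, and define
\[
g_n(x)=a_n\sum_{z\in\Z^N}\langle\gamma_{n,z},b(2^nx-z)\rangle,\qquad g=\sum_{n\ge1}g_n,\qquad
a_n=\begin{cases}n^{-2}2^{-rn}&\text{if }r<\infty,\\2^{-n^2}&\text{if }r=\infty.\end{cases}
\]
Only $O(2^{nN})$ terms of $g_n$ are non-zero on $X$, and their supports have bounded overlap. So $\E\|g_n\|_{C^t(X)}\le C_ta_n2^{tn}\sqrt n$ for each finite $t$, and the series converges in $V$ almost surely. The law of $g$ is carried by a separable closed subspace, hence is positive on some compact set. Thus a Borel set $\G\subset C(X)$ is prevalent in $V$ provided that
\begin{equation}\label{eq:probe}
\mathbb P(h+g\in\G)=1\qquad\text{for every }h\in C(X).
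\end{equation}

\begin{lem}\label{lem:gauss}
Let $F$ be $k$-separated and $\nu=\mu|_F$. For all large $n$, every observable $u$, and all $\xi\in\Z^k$ and $\xi_k=\tau\in\Z$,
\[
\E|\widehat m_{u+g_n,\tau}(\xi)|^2\le\iint\exp\Big(-ca_n^2\sum_{l=0}^k\xi_l^2\min\{1,2^n\Delta_l\}^2\Big)d\nu(x)\,d\nu(y),
\]
where $c>0$ depends only on $N$.
\end{lem}

\begin{proof}
Given $x,y\in\R^N$, choose $z$ with $w=2^nx-z\in[-1,1]^N$. Let $w'=2^ny-z$ and $t=\chi(w')$. Then $b(w)-b(w')=(1-t,w-tw')$. If $t=0$, this vector has norm at least $1$. Otherwise $\|w'\|\le2\sqrt N$, so
\[
\|w-w'\|\le\|w-tw'\|+2\sqrt N(1-t)\le(1+2\sqrt N)\|b(w)-b(w')\|.
\]
Hence $g_n(x)-g_n(y)$ has variance at least $ca_n^2\min\{1,2^n\|x-y\|\}^2$.

For large $n$, the support of no function $b(2^n\cdot{}-z)$ meets two of the sets $T^l(F)$, $0\le l\le k$. So for $x,y\in F$ the centred Gaussian variables $g_n(T^lx)-g_n(T^ly)$, $0\le l\le k$, are independent. Now write $|\widehat m|^2$ as a double integral and use $|\E e^{\ii G}|=e^{-\operatorname{Var}(G)/2}$ for Gaussian $G$.
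\end{proof}

\subsection{A covering criterion for predictability}

\begin{lem}\label{lem:cover}
Let $h_0,h_1,\ldots,h_m$ be observables. Assume that every function on a set of at most $2k$ points of $X$ is the restriction of a linear combination of $h_1,\ldots,h_m$. For $R\subset X$ put $\osc_i(R)=\max_{0\le p\le m}\diam h_p(T^i(R))$. Let $Z\subset X$ be a Borel set having countable covers $\mathcal R$ for which $\sum_{R\in\mathcal R}\prod_{i=0}^{k-1}\osc_i(R)$ is arbitrarily small. Then for Lebesgue-almost every $\alpha\in\R^m$, the observable $h_\alpha=h_0+\sum_{p\ge1}\alpha_ph_p$ has a predictor $S$ with $e_{h_\alpha,S}=0$ almost everywhere on $Z$.
\end{lem}

\begin{proof}
Write $\phi_\alpha=\phi_{h_\alpha}$ and fix $x\in Z$. We claim that for almost every $\alpha$,
\begin{equation}\label{eq:implies}
y\in Z,\quad\phi_\alpha(y)=\phi_\alpha(x)\quad\Longrightarrow\quad h_\alpha(T^ky)=h_\alpha(T^kx).
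\end{equation}
We have $\phi_\alpha(x)-\phi_\alpha(y)=A_y\alpha+w_y$, where $A_y$ is the $k\times m$ matrix with entries $h_p(T^ix)-h_p(T^iy)$ and $w_y$ does not depend on $\alpha$.

Suppose that $A_y$ has rank less than $k$. By the interpolation assumption, there is a relation $\sum_{i\le j}c_i(\delta_{T^ix}-\delta_{T^iy})=0$ between Dirac measures, with $j<k$ and $c_j\ne0$. Pushing it forward by $T^{k-j}$ expresses $\delta_{T^kx}-\delta_{T^ky}$ as a linear combination of the measures $\delta_{T^ix}-\delta_{T^iy}$, $i<k$. So such $y$ satisfy \eqref{eq:implies} for every $\alpha$.

The remaining points lie in the sets $Z_q=\{y\in Z:\det(A_yA_y^*)\ge q^{-2}\}$, $q\in\N$. For each $R\in\mathcal R$ that meets $Z_q$, pick $y_R\in R\cap Z_q$. Suppose that $\|\alpha\|\le L$ and $\phi_\alpha(y)=\phi_\alpha(x)$ for some $y\in R$. Then the $i$-th coordinate of $A_{y_R}\alpha+w_{y_R}$ is at most $C_L\osc_i(R)$ in absolute value, for each $i$. The set of such $\alpha$ has measure at most $C'_Lq\prod_i\osc_i(R)$. Summing over $R$, we see that for almost every $\alpha$ no $y\in Z_q$ has $\phi_\alpha(y)=\phi_\alpha(x)$. This proves the claim.

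The set of pairs $(\alpha,x)$ for which \eqref{eq:implies} fails is analytic, hence measurable. By Fubini's theorem, for almost every $\alpha$ the implication holds for almost every $x\in Z$. By Lusin's theorem, almost all such $x$ lie in an increasing union of compact sets $K_n\subset Z$ of such points, on each of which $\phi_\alpha$ and $h_\alpha\circ T^k$ are continuous. The rule $S(\phi_\alpha(x))=h_\alpha(T^kx)$, $x\in\bigcup_nK_n$, defines a function that is continuous on each compact set $\phi_\alpha(K_n)$. Extended by zero, it is a Borel predictor.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:main}

\subsection{The uniform estimate}

\begin{prop}\label{prop:uniform}
Let $s>k$ and let $\K$ be $s$-admissible. Let $F$ be $k$-separated, and assume that $\nu=\mu|_F$ satisfies
\begin{equation}\label{eq:frostman}
T^l\nu(B(z,t))\le Ct^s\qquad\text{for }z\in\R^N,\ t>0,\ 0\le l\le k.
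\end{equation}
Then there is a Borel set $\G\subset C(X)$ satisfying \eqref{eq:probe} such that $\lim_{\delta\to0}\sup_{f\in\K}\omega_F(h+f,\delta)=0$ for every $h\in\G$.
\end{prop}

\begin{proof}
\emph{Step 1: frequency blocks.} Let $I_0=\{0\}$ and $I_j=\{\xi\in\Z:2^{j-1}\le|\xi|<2^j\}$ for $j\ge1$. For $\bj=(j_0,\ldots,j_{k-1})$ put $I_\bj=\prod_lI_{j_l}$ and $K_\bj(y)=\sum_{\xi\in I_\bj}e^{\ii\langle\xi,y\rangle}$. Given $\tau\in\Z$, define $j_k$ by $\tau\in I_{j_k}$. We call $J=\max\{j_0,\ldots,j_k\}$ the \emph{height} of $(\bj,\tau)$. For an observable $u$ let
\[
W_{\bj,\tau}(u)=\|K_\bj*m_{u,\tau}\|_{L^1(\T^k)}=\Big\|\int K_\bj(\,\cdot-\phi_u(x))\,e^{\ii\tau u(T^kx)}\,d\nu(x)\Big\|_{L^1(\T^k)}.
\]
If $\sum_\bj W_{\bj,\tau}(u)<\infty$, then $\sum_\bj K_\bj*m_{u,\tau}$ converges in $L^1$ to a function with the same Fourier coefficients as $m_{u,\tau}$. So in all cases
\begin{equation}\label{eq:LP}
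\|m_{u,\tau}\|\le\sum_\bj W_{\bj,\tau}(u).
\end{equation}
Let $J\ge1$. Each one-variable factor of $K_\bj$ is $1$ or a difference of two Dirichlet kernels of degree less than $2^J$, so $\|K_\bj\|_1\le CJ^k$. Bernstein's inequality gives $\|\nabla K_\bj\|_1\le CJ^k2^J$. Since also $|\tau|<2^J$, we get
\begin{equation}\label{eq:Wlip}
|W_{\bj,\tau}(u)-W_{\bj,\tau}(u')|\le CJ^k2^J\|u-u'\|_\infty.
\end{equation}

\emph{Step 2: choice of the spatial scale.} At height $J$ we use the randomness of a single term $g_n$, where $n=n(J)$. If $r<\infty$, choose $\beta$ with $\ent\K<\beta s<\theta_r(s)$ and put $n=\lfloor\beta J\rfloor$. Note that
\[
\beta r<1,\qquad s(1-\beta(r-1))>k.
\]
If $r=\infty$, choose $0<\beta<1-k/s$ and put $n=\lfloor\sqrt{\beta J}\rfloor$, so that $a_n\ge2^{-\beta J}$. In both cases $n\le J$ and $n/\log J\to\infty$.

For $\eta>0$ define
\[
t_J=\frac{2^{\eta J}}{2^{J+n}a_n},\qquad\eps_J=2^{-J-2\eta n}.
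\]
We have $t_J\le J^22^{-(1-\beta(r-1)-\eta)J}$ if $r<\infty$, and $t_J\le2^{-(1-\beta-\eta)J}$ if $r=\infty$. Hence we can fix $0<\eta<s/4$ so small that for all large $J$,
\begin{equation}\label{eq:param}
t_J\le2^{-n},\qquad2^{kJ}t_J^s\le2^{-3\eta J},\qquad\log\cN(\K,\eps_J)\le2^{(s-4\eta)n}.
\end{equation}
The last inequality is where the admissibility of $\K$ enters. In Steps 3 and 4, $u$ is a fixed observable, $(\bj,\tau)$ has height $J$, and $J$ exceeds a bound independent of $u$.

\emph{Step 3: the mean.} Choose $l\le k$ with $j_l=J$. Then $|\xi_l|\ge2^{J-1}$ for all $\xi\in I_\bj$, where as before $\xi_k=\tau$. If $\Delta_l\ge t_J$, then
\[
a_n|\xi_l|\min\{1,2^n\Delta_l\}\ge a_n2^{J-1}2^nt_J=2^{\eta J-1}.
\]
By \eqref{eq:frostman}, the pairs with $\Delta_l<t_J$ have $\nu\times\nu$-measure at most $Ct_J^s$. Since $\#I_\bj\le2^{kJ}$, the Cauchy--Schwarz inequality, Parseval's identity, Lemma~\ref{lem:gauss} and \eqref{eq:param} give
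\[
\big(\E W_{\bj,\tau}(u+g_n)\big)^2\le\sum_{\xi\in I_\bj}\E|\widehat m_{u+g_n,\tau}(\xi)|^2\le2^{kJ}\big(Ct_J^s+\exp(-c4^{\eta J})\big)\le2^{-2\eta n}.
\]

\emph{Step 4: concentration.} Let $F_z$ be the set of $x\in F$ such that $b(2^nT^lx-z)\neq0$ for some $l\le k$. By \eqref{eq:frostman} we have $\nu(F_z)\le C2^{-sn}$, and by bounded overlap $\sum_z\nu(F_z)\le C$. Changing $\gamma_{n,z}$ alters the integrand defining $W_{\bj,\tau}(u+g_n)$ only for $x\in F_z$. So it changes this quantity by at most $c_z=2\|K_\bj\|_1\nu(F_z)$, and $\sum_zc_z^2\le CJ^{2k}2^{-sn}$. By Step 3 and \eqref{eq:McD},
\begin{equation}\label{eq:tail}
\mathbb P\big(W_{\bj,\tau}(u+g_n)>2\cdot2^{-\eta n}\big)\le\exp\big(-cJ^{-2k}2^{(s-2\eta)n}\big)\le\exp\big(-2^{(s-3\eta)n}\big).
\end{equation}
Conditioning on $g-g_n$, we see that \eqref{eq:tail} also holds with $g$ in place of $g_n$.

\emph{Step 5: the union bound.} Let $\K_J$ be the set of centres of a minimal cover of $\K$ by balls of radius $\eps_J$. Let $\G$ be the set of $h\in C(X)$ such that for all large $J$,
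\[
W_{\bj,\tau}(h+f)\le2\cdot2^{-\eta n(J)}\qquad\text{for all }f\in\K_J\text{ and all }(\bj,\tau)\text{ of height }J.
\]
By \eqref{eq:Wlip}, $\G$ is an $F_\sigma$ set. Fix $h\in C(X)$. By \eqref{eq:param} and \eqref{eq:tail}, the probability that $h+g$ violates the above condition at height $J$ is at most
\[
(J+1)^k\,2^{J+1}\exp\big(2^{(s-4\eta)n}-2^{(s-3\eta)n}\big).
\]
This is summable in $J$, because $n/\log J\to\infty$. The Borel--Cantelli lemma gives \eqref{eq:probe}.

Finally, let $h\in\G$. By \eqref{eq:Wlip} and the choice of $\eps_J$, we have $W_{\bj,\tau}(h+f)\le3\cdot2^{-\eta n(J)}$ for all $f\in\K$ and all $(\bj,\tau)$ of sufficiently large height $J$. The height of $(\bj,\tau)$ exceeds $\log_2|\tau|$. So for large $|\tau|$, \eqref{eq:LP} yields
\[
\sup_{f\in\K}\|m_{h+f,\tau}\|\le3\sum_{J>\log_2|\tau|}(J+1)^k2^{-\eta n(J)},
\]
which tends to $0$ as $|\tau|\to\infty$. As $\K$ is bounded and $\|m_{h+f,\tau}\|\le1$ for every $\tau$, Lemma~\ref{lem:twist} completes the proof.
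\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $s'\in(k,s)$ such that $\K$ is $s'$-admissible.

(a) Split $Y$ into countably many disjoint $k$-separated sets $F$, on each of which
\[
T^l\mu(B(T^lx,t))\le C_Ft^{s'}\qquad\text{for }x\in F,\ t>0,\ l\le k.
\]
A ball of radius $t$ that meets $T^l(F)$ lies in a ball of radius $2t$ centred in $T^l(F)$. So \eqref{eq:frostman} holds with exponent $s'$. For a prevalent $h$, the conclusion of Proposition~\ref{prop:uniform} holds for all $F$ simultaneously. Since $\omega_Y\le\sum_F\omega_F$ and $\omega_F\le\mu(F)$, the assertion follows by dominated convergence.

(b) Split $X_{k-1}(s)$ according to which of the points $x,Tx,\ldots,T^{k-1}x$ coincide. On each part there is $p\le k$ such that $x,\ldots,T^{p-1}x$ are distinct and, for every observable $u$, the remaining coordinates of $\phi_{u,k}$ repeat prescribed coordinates of $\phi_{u,p}$. Split this part into countably many $(p-1)$-separated sets $F$ that satisfy \eqref{eq:frostman} with exponent $s'$ for $l\le p-1$. It suffices to fix one $F$ and consider $\phi_{h+f,p}$ on subsets of $F$.

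Take $v\in\R^N$ with $\|v\|>\diam X+4\sqrt N$ and let $\tilde X=X\cup(X+v)$. Define $\tilde T(z)=z+v$ on the closure of $T^{p-1}(F)$, let $\tilde T=T$ on the rest of $X$, and let $\tilde T$ be the identity on $X+v$. For $x\in F$ we have $\tilde T^lx=T^lx$ if $l<p$, and $\tilde T^px=T^{p-1}x+v$. Extend the elements of $\K$ by zero. Replacing $k$ by $p$ does not decrease $\theta_r(s')$, so Proposition~\ref{prop:uniform} applies to $\tilde T$ with $p$ measurements. It gives a Borel set $\G\subset C(X)\times C(X+v)$. Put
\[
\G'=\{h\in C(X):(h,g|_{X+v})\in\G\text{ almost surely}\}.
\]
The restrictions $g|_X$ and $g|_{X+v}$ are independent. By Fubini's theorem, $\G'$ is Borel and satisfies \eqref{eq:probe}.

Let $h\in\G'$ and pick $u$ with $(h,u)\in\G$. Suppose that for some $f\in\K$ the map $\phi_{h+f,p}$ is injective on a Borel set $E\subset F$ with $\mu(E)>0$. Its inverse is Borel by the Lusin--Souslin theorem, so on $E$ the value $u(\tilde T^px)$ is a Borel function of $\phi_{h+f,p}(x)$. This contradicts the conclusion of Proposition~\ref{prop:uniform} for $(h,u)$. \qed

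\subsection{Proof of Corollary~\ref{cor:main}}

Choose $s\in(k,D)$ such that $\K$ is $s$-admissible. The measure $T^k(\mu|_{X\setminus\Prep_k(T)})$ is absolutely continuous with respect to $T^k\mu$. Hence $\ld(T^k\mu,T^kx)\ge s$ on a subset of $X\setminus\Prep_k(T)$ of positive measure. Since $\ld(T^i\mu,T^ix)$ is non-increasing in $i$, the set $Y$ in Theorem~\ref{thm:main}(a) has positive measure. That theorem and Lemma~\ref{lem:sigma} give the first assertion, with any $C<\mu(Y)$. The assertion on injectivity follows in the same way from Theorem~\ref{thm:main}(b).

If $\mu$ is invariant and ergodic, then $\ld(\mu,Tx)\le\ld(\mu,x)$ forces $\ld(\mu,\cdot)=\hdim\mu$ almost everywhere. An ergodic measure of positive dimension gives no mass to periodic points, and by invariance no mass to $\Prep_k(T)$. So $D=\hdim\mu$ and $\mu(Y)=1$. \qed

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

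Rescaling, we may assume that $\diam X\le1$. The last assertions of the theorem follow from (a), (b) and Lemma~\ref{lem:sigma}.

\subsection{Proof of assertion (a)}

Let $Z=\{x:\ld_k(\mu,x)<k\}$. An observable $h\in C(X)$ has a predictor with zero error almost everywhere on $Z$ if and only if $\inf_S\int_Ze_{h,S}\,d\mu=0$, where $S$ runs over Lipschitz predictors. This infimum is upper semicontinuous in $h$, so these observables form a Borel set. It therefore suffices to check the covering condition of Lemma~\ref{lem:cover} when $h_0$ is Lipschitz and $h_1,\ldots,h_m$ are the monomials of degree at most $2k-1$. The condition is stable under countable unions, so we may replace $Z$ by $Z^\kappa=\{x:\ld_k(\mu,x)<\kappa k\}$, where $0<\kappa<1$.

For $\bj=(j_0,\ldots,j_{k-1})$ with non-negative integer entries, let $|\bj|=\sum_ij_i$ and
\[
R_\bj(x)=\{y\in X:\Delta_i(x,y)\le2^{-j_i}\text{ for all }i<k\}.
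\]
Call $R_\bj(x)$ \emph{heavy} if its measure is at least $2^{-\kappa|\bj|}$. The set $\{y:\rho_k(x,y)^k\le2^{-J-k}\}$ is covered by the sets $R_\bj(x)$ with $|\bj|=J$, and there are at most $(J+1)^k$ of these. If $x\in Z^\kappa$, then for some $\kappa'<\kappa$ this set has measure at least $2^{-\kappa'J}$ for infinitely many $J$. Hence $R_\bj(x)$ is heavy for infinitely many $\bj$.

For each $\bj$ choose a maximal disjoint family of heavy sets $R_\bj(x)$. It has at most $2^{\kappa|\bj|}$ members. After doubling all the radii $2^{-j_i}$, they cover every $x$ for which $R_\bj(x)$ is heavy. Each doubled set $R$ satisfies $\prod_i\osc_i(R)\le C2^{-|\bj|}$. Using all $\bj$ with $|\bj|\ge J_0$, we obtain a cover of $Z^\kappa$ with
\[
\sum_R\prod_i\osc_i(R)\le C\sum_{J\ge J_0}(J+1)^k2^{(\kappa-1)J}.
\]
The right-hand side tends to $0$ as $J_0\to\infty$. \qed

\subsection{Proof of assertion (b)}

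Split $Y$ into countably many disjoint $k$-separated sets $F$, on each of which
\[
\mu(\{y:\rho_k(x,y)\le t\})\le C_Ft^{s_F}\qquad\text{for }x\in F,\ t>0,
\]
with some $s_F>k$. As in the proof of Theorem~\ref{thm:main}(a), it suffices to treat one set $F$. For $\nu=\mu|_F$ we have $\iint\rho_k^{-k}\,d\nu\,d\nu<\infty$. Since $F\subset X_k^*$, we also have $\Delta_k>0$ for $\nu\times\nu$-almost every pair.

Fix $h\in C(X)$ and one large $n$. Apply Lemma~\ref{lem:gauss} conditionally on $g-g_n$. We use $\min\{1,2^n\Delta_l\}\ge\Delta_l$ and the bound $\sum_{\xi\in\Z}e^{-c\xi^2\Delta^2}\le C/\Delta$ for $0<\Delta\le1$. The total variation of a measure on $\T^k$ is at most the $\ell^2$ norm of its Fourier coefficients, so
\[
\E\|m_{h+g,\tau}\|^2\le\sum_{\xi\in\Z^k}\E|\widehat m_{h+g,\tau}(\xi)|^2\le C\iint\frac{\exp(-c\tau^2\Delta_k^2)}{\rho_k(x,y)^k}\,d\nu(x)\,d\nu(y).
\]
By dominated convergence this tends to $0$ as $|\tau|\to\infty$. By Fatou's lemma, the set
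\[
\G=\Big\{h\in C(X):\liminf_{M\to\infty}\frac1M\sum_{|\tau|<M}\|m_{h,\tau}\|=0\Big\}
\]
satisfies \eqref{eq:probe}. It is Borel, because $h\mapsto\|m_{h,\tau}\|$ is lower semicontinuous. For $h\in\G$, Lemma~\ref{lem:twist} and monotonicity in $\delta$ give $\omega_F(h,\delta)\to0$. \qed

\section{A counterexample -- proof of Theorem~\ref{thm:ID}}\label{sec:ID}

We work on the torus $\R^d/\Z^d$. Let $R_\alpha$ be the translation by $\alpha$, and let $\mathcal Q(q)$ be the standard grid of closed cubes of side $1/q$. We construct integers $q_n$, vectors $\alpha_n\in q_n^{-1}\Z^d$ and smooth diffeomorphisms $\psi_n$. We write
\[
H_0=\mathrm{id},\qquad H_n=\psi_1\circ\cdots\circ\psi_n,\qquad T_n=H_nR_{\alpha_{n+1}}H_n^{-1},
\]
and we arrange that $H_{n-1}$ and its inverse have Lipschitz constants at most $\log q_n$. Start with $q_1=3$ and $\alpha_1=0$.

Given $q_n$, let $\ell_n=\lceil n^{1/d}\rceil+2$. In each cube of $\mathcal Q(q_n)$ take the concentric closed cubes of relative side $1/\ell_n$ and $2/\ell_n$. Denote the union of the smaller ones by $A_n$ and the union of the larger ones by $B_n$. Let $\psi_n$ commute with translations by $q_n^{-1}\Z^d$, be the identity outside $B_n$, and contract each cube of $A_n$ to diameter at most $q_n^{-n}$. Then $T_{n-1}=H_nR_{\alpha_n}H_n^{-1}$.

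Choose a rational $\alpha_{n+1}$ so close to $\alpha_n$ that $T_n^{\pm1}$ is $2^{-n}$-close to $T_{n-1}^{\pm1}$ in $C^n$. Enumerate the hyperplanes $\{\langle v,\cdot\rangle=p\}$ with $v\in\Z^d\setminus\{0\}$ and $p\in\Z$. We take $\alpha_{n+1}$ off the $n$-th hyperplane, and make all later steps so small that $\alpha=\lim_n\alpha_n$ exists and stays off it. Finally, let $q_{n+1}$ be a sufficiently large multiple of $2\ell_nq_n$ and of the denominators of $\alpha_{n+1}$. Then $A_n$ and $B_n$ are unions of cubes of $\mathcal Q(q_{n+1})$.

The maps $T_n$ converge to a $C^\infty$ diffeomorphism $T$. The uniform distance between $H_n$ and $H_{n-1}$ is at most $\sqrt d\,q_n^{-1}\log q_n$, so $H_n$ converges uniformly to a continuous surjection $H$ with $T\circ H=H\circ R_\alpha$. As $R_\alpha$ is uniquely ergodic, so is its factor $T$, with invariant measure $\mu=H\Leb$. All orbits equidistribute, so $\mu$ is a natural measure, the attractor being the whole torus. Note that $H=H_n\circ G_n$, where $G_n$ maps every cube of $\mathcal Q(q_{n+1})$ into itself.

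\emph{Hausdorff dimension.} The set $H(A_n)\subset H_n(A_n)$ is covered by $q_n^d$ sets of diameter at most $q_n^{-n}\log q_n$. Hence $H(\limsup_nA_n)$ has Hausdorff dimension zero. The sets $A_n$ are independent with respect to $\Leb$, because $A_n$ is $q_n^{-1}\Z^d$-periodic and $A_1,\ldots,A_{n-1}$ are unions of cubes of $\mathcal Q(q_n)$. Moreover, $\sum_n\Leb(A_n)=\sum_n\ell_n^{-d}=\infty$. So $\limsup_nA_n$ has full Lebesgue measure, and $\hdim\mu=0$.

\emph{Information dimension.} Let $1/q_{n+1}\le t<1/q_n$. For $x\notin B_n$, the point $G_n(x)$ is fixed by $\psi_n$ and lies within $\sqrt d\,t$ of $x$. In particular $H(x)=H_{n-1}(G_n(x))$. So the $H$-preimage of a ball of radius $2t$ meets the complement of $B_n$ in a set of diameter at most $Ct\log q_n\le Ct\log(1/t)$.

Fix $\eta>0$. By taking a maximal disjoint family of balls, we cover $U_t=\{z:\mu(B(z,t))\ge t^{d-\eta}\}$ by at most $t^{\eta-d}$ balls of radius $2t$. Therefore
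\[
\mu(U_t)\le\Leb(B_n)+Ct^\eta\log^d(1/t)\longrightarrow0\qquad\text{as }t\to0.
\]
Thus the lower limit in the definition of $\ID(\mu)$ is at least $d-\eta$. The upper limit is at most $d$, so $\ID(\mu)=d$.

Embed the torus smoothly in $\R^N$. As $D_k(\mu)\le\hdim\mu=0$, Theorem~\ref{thm:threshold} shows that a prevalent $h$ is almost surely $k$-predictable for every $k\ge1$. By Lemma~\ref{lem:sigma}, \eqref{eq:ssoy} fails. \qed

\section{Examples and discussion on assumptions}\label{sec:examples}

For $0<s<N$ let $\lambda=2^{-N/s}<1/2$ and
\[
\Lambda_s=\Big\{\sum_{n\ge0}\lambda^nx_n:x_n\in\{0,1\}^N\Big\}.
\]
Two points whose digits first differ at position $n$ are at distance comparable to $\lambda^n$. There are $\lambda^{-sn}$ cylinders of level $n$. The uniform Bernoulli measure has local dimension $s$ everywhere, and $\udim\Lambda_s=s$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

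Take $N>s$ and $X=\Lambda_s$. Let $T$ be the shift, which is Lipschitz, and let $\mu$ be the uniform Bernoulli measure. Let $\mathbb B$ be the unit ball of $V$. If $r\le s/k$, then $\theta_r(s)=s/r$. In this case we take $\K=\mathbb B$ and $f=-h$, and use \eqref{eq:KT}.

Now let $r>s/k$. We may assume that $(s-k)/(r-1)<\theta<s/r$. Then
\[
\kappa=\Big(1-\frac{\theta(r-1)}s\Big)^{-1}\qquad\text{satisfies}\qquad\frac sk<\kappa<r.
\]
Put $n_1=1$, $n_{j+1}=\lceil\kappa n_j\rceil$ and $t_j=\lambda^{n_j}$, so that $\lambda t_j^\kappa\le t_{j+1}\le t_j^\kappa$. The correction will make $h$ constant up to $O(t_j^\kappa)$ on cylinders of diameter about $t_j$.

Let $P_j\colon X\to X$ replace all digits at positions $n\ge n_j$ by zero, and let
\[
\mathcal H_j=\{h\circ P_{j+1}-h\circ P_j:h\in\mathbb B\}.
\]
The functions in $\mathcal H_j$ are bounded by $Ct_j$, are $C$-Lipschitz, and are constant on cylinders of level $n_{j+1}$. We claim that
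\begin{equation}\label{eq:Hj}
\log\cN(\mathcal H_j,C\eps)\le C\eps^{-\theta}\log(2/\eps)\qquad\text{for }t_{j+1}\le\eps\le t_j.
\end{equation}
Let $\varrho=(\eps/t_j)^{1/(r-1)}$. Since $\kappa<r$, we have $ct_j\le\varrho\le1$. So $X$ splits into $O(\varrho^{-s})$ cylinders of level at most $n_j$ and diameter $O(\varrho)$. On the convex hull of each, replace an extension of $h$ by its Taylor polynomial of degree $\lceil r\rceil-1$, with coefficients rounded to multiples of $\eps$. This changes the gradient by $O(\varrho^{r-1}+\eps)$. Hence it changes $h\circ P_{j+1}-h\circ P_j$ by $O(t_j\varrho^{r-1}+\eps)=O(\eps)$. The logarithm of the number of possible outcomes is $O(\varrho^{-s}\log(2/\eps))$. Since $t_j\le C\eps^{1/\kappa}$, we have $\varrho^{-s}\le C\eps^{-(1-1/\kappa)s/(r-1)}=C\eps^{-\theta}$. This proves \eqref{eq:Hj}.

By \eqref{eq:Hj} there is a $Ct_{j+1}$-dense subset $\mathcal F_j\subset\mathcal H_j$ with $\log\#\mathcal F_j\le Ct_{j+1}^{-\theta}\log(2/t_{j+1})$. Let
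\[
\K_0=\Big\{-\sum_{j\ge1}f_j:f_j\in\mathcal F_j\Big\}.
\]
These functions are Lipschitz. Indeed, suppose that the digits of $x$ and $y$ first differ at a position in $[n_j,n_{j+1})$. Then the terms with index below $j$ agree at $x$ and $y$, the $j$-th term is $C$-Lipschitz, and the later terms contribute $O(t_{j+1})$. To approximate an element of $\K_0$ within $C\eps$, where $t_{j+1}\le\eps\le t_j$, record $f_1,\ldots,f_{j-1}$ exactly, approximate $f_j$ using \eqref{eq:Hj}, and discard the other terms. This shows that $\ent\K_0\le\theta$.

Given $h\in\mathbb B$, choose $f_j\in\mathcal F_j$ within $Ct_{j+1}$ of $h\circ P_{j+1}-h\circ P_j$, and put $h_0=h-\sum_jf_j$. Then
\[
h_0=h\circ P_j-\sum_{i<j}f_i+O(t_{j+1}),
\]
so $h_0$ oscillates by at most $Ct_j^\kappa$ on each cylinder of level $n_j$.

Identify the digits with the integers $0,\ldots,2^N-1$ and let $u(x)=\sum_n\zeta^nx_n$, where $\zeta=\min\{\lambda^\kappa,2^{-N-1}\}$. The function $u$ is injective and Lipschitz, and it also oscillates by at most $Ct_j^\kappa$ on each cylinder of level $n_j$. The functions $1,u,\ldots,u^{2k-1}$ interpolate on any $2k$ points; take them as $h_1,\ldots,h_{2k}$ in Lemma~\ref{lem:cover}. The cover of $X$ by the cylinders of level $n_j+k$ satisfies
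\[
\sum_R\prod_{i<k}\osc_i(R)\le Ct_j^{\kappa k-s}\longrightarrow0.
\]
Hence $h_0+p\circ u$ is almost surely $k$-predictable for some polynomial $p$ of degree at most $2k-1$ with coefficients in $[-1,1]$. Let $\K$ consist of all sums of an element of $\K_0$ and a function $p\circ u$ of this form. Then $\ent\K\le\theta$, and $\K$ has the required property. \qed

\subsection{Proof of Corollary~\ref{cor:harmonic}}

Choose $0<s_i'<s_i$ with $H=k/\sum_i(1/s_i')>k$. The exponents $H/s_i'$ add up to $k$. So $\rho_k(x,y)\le t$ implies $\Delta_i(x,y)\le t^{H/s_i'}$ for some $i<k$. For almost every $x$ and all small $t$, each of these $k$ conditions on $y$ defines a set of measure at most $t^H$. Hence $\ld_k(\mu,x)\ge H>k$ almost everywhere, and Theorem~\ref{thm:threshold}(b) applies.

For the converse, take $N>s_0$ and put $s_k=s_{k-1}$. Let $X$ be a union of disjoint translates of $\Lambda_{s_0},\ldots,\Lambda_{s_k}$. Let $T$ map each piece to the next one, preserving the digits, and let $T$ be the identity on the last piece. It is Lipschitz because the $s_i$ do not increase. Let $\mu$ be the uniform Bernoulli measure on the first piece. Then $\mu(X_k^*)=1$ and $\lhdim T^i\mu=s_i$. If the digits of two points of the first piece first differ at position $n$, then $\rho_k$ is comparable to $2^{-Nn/H}$, where now $H=k/\sum_{i<k}(1/s_i)$. Cylinders of level $n$ have measure $2^{-Nn}$. So $D_k(\mu)=H<k$, and Theorem~\ref{thm:threshold}(a) applies. \qed

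\subsection{The restriction to $X_k^*$}

Neither condition in the definition of $X_k^*$ can be dropped from Theorem~\ref{thm:threshold}(b). Let $\mu$ be the Lebesgue measure on $[0,1]^2$ and let $k=1$, so that $\ld_1(\mu,x)=2>k$. If $T$ is the identity, then all points lie in $\Prep_1(T)$. If $T$ is constant, then $T\mu$ is a Dirac measure. In both cases every observable is almost surely $1$-predictable.

\end{document}
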